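\documentclass[11pt, reqno]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\mc}{\mathcal}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dist}[1]{\Vert#1\Vert_{\R/\Z}}
\newcommand{\Tl}{T_{\mathrm{loc}}}
\newcommand{\Tg}{T_{\mathrm{glob}}}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Popular Differences for Corners Beyond the Convex Envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
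Let $A \subseteq G \times G$ have measure $\alpha$, where $G$ is a compact abelian group. Berger, extending work of Mandache, found a large Bohr set of differences on which the average density of corners in $A$ is at least $m'(\alpha)-\epsilon$. Here $m'$ is the convex envelope of the minimum triforce density $m$, and Mandache's construction shows that nothing above $m(\alpha)$ is possible.

We show that the constant $m'(\alpha)$ is not optimal. We compute $m'$ exactly near $\alpha=1$, prove that $m$ is not convex, and improve the lower bound in this range by an amount that is sharp up to a constant factor. For every $\alpha$, we also extend the theorem to nonabelian compact groups and give a tower-type bound for the size of the Bohr set. A bound of tower type is necessary.
\end{abstract}

\section{Introduction}
Answering a question of Bergelson, Host, and Kra \cite{bhk}, Green \cite{green} proved that for large $N$, each subset of $[N]$ of density $\alpha$ has a \textit{popular difference}: some $d\neq0$ is the common difference of $(\alpha^3-\epsilon)N$ of its three-term progressions. Fox, Pham, and Zhao \cite{fpz} showed that the threshold for $N$ is a tower of height $\Theta(\log(1/\epsilon))$. This paper concerns the analogous strengthening of the corners theorem of Ajtai and Szemer\'edi \cite{as}. For a compact group $G$ and a measurable $A\subseteq G\times G$, the density of corners with difference $r$ is
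$$
\Lambda_A(r):=\iint \ind_A(x,y)\,\ind_A(rx,y)\,\ind_A(x,yr)\,dx\,dy .
$$
These are the usual corners when $G$ is abelian. In general they are, after a change of variables, the Bergelson--McCutcheon--Zhang corners (see \cite{austin}).

The random bound $\alpha^3$ fails for corners, as Chu \cite{chu} discovered in the ergodic setting. Mandache \cite{man} traced this to a variational problem. For a function $\phi$ of three independent random variables, its \textit{triforce density} is
$$
T(\phi):=\E\big[\E(\phi|x_1,x_2)\,\E(\phi|x_1,x_3)\,\E(\phi|x_2,x_3)\big].
$$
Let $m(\alpha)$ be the infimum of $T(\phi)$ over $\phi:[0,1]^3\to[0,1]$ with mean $\alpha$, and let $m'$ be the largest convex function below $m$. Given a family $\mc F$ of finite abelian groups of unbounded order, let $M_{\mc F}(\alpha)$ be the largest number such that every $A\subseteq G\times G$ of density at least $\alpha$, with $G\in\mc F$, has $\max_{r\ne0}\Lambda_A(r)\ge M_{\mc F}(\alpha)-o(1)$. It is known that
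\begin{equation}\label{eq:known}
\alpha^4\le m'(\alpha)\le M_{\mc F}(\alpha)\le m(\alpha).
\end{equation}
The outer inequalities are due to Mandache, as is the middle one for $\mc F=\{\F_p^n\}$. He observed that $M_{\mc F}=m$ would follow if $m$ were convex. The middle inequality in general is due to Berger \cite{berger}, whose main theorem says that for compact abelian $G$ there is a Bohr set $B$, of measure bounded below in terms of $\alpha$ and $\epsilon$, on which $\Lambda_A$ averages at least $m'(\alpha)-\epsilon$. His proof nests one regularity iteration inside another, and no bound on the measure is stated. Fox, Sah, Sawhney, Stoner, and Zhao \cite{fsssz} showed that $\omega(\alpha^4)\le m'(\alpha)\le m(\alpha)\le\alpha^{4-o(1)}$ as $\alpha\to0$; see \cite{ssz} for other patterns. In the nonabelian setting, the lower bound $\alpha^4-\epsilon$ is known for highly quasirandom groups \cite{austin} and for ergodic actions of amenable groups \cite{czk}.

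Our first result locates a gap between $m$ and $m'$. The indicator that three uniform elements of $[n]$ are distinct has mean and triforce density
$$
\alpha_n:=\Big(1-\frac1n\Big)\Big(1-\frac2n\Big),\qquad t_n:=\Big(1-\frac1n\Big)\Big(1-\frac2n\Big)^4 .
$$
(Small examples of this kind go back to \cite{chu,czk,man}.) Let $n_0$ be a sufficiently large absolute constant, and put
$$
\Delta(\alpha):=(1-\alpha)\inf_{n\ge n_0}|\alpha-\alpha_n|\quad\text{for }\alpha\ge\alpha_{n_0},\qquad \Delta(\alpha):=0\quad\text{for }\alpha<\alpha_{n_0}.
$$
Thus $\Delta$ is positive at all but countably many points of $[\alpha_{n_0},1]$. Between consecutive $\alpha_n$ it reaches order $(1-\alpha)^3$.

\begin{theorem}\label{thm:var}
For every $n\ge n_0$ we have $m(\alpha_n)=m'(\alpha_n)=t_n$, and $m'$ is affine on $[\alpha_n,\alpha_{n+1}]$. Moreover $m-m'\asymp\Delta$ on $[\alpha_{n_0},1]$. In particular, $m$ is not convex.
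\end{theorem}

The picture resembles that for triangle densities in graphs, where the curve of Goodman \cite{goodman} is attained at isolated points, the polygon of Bollob\'as \cite{bollobas} joins those points, and the true minimum lies above the polygon \cite{razborov}. Our main theorem says that popular corners also lie above the polygon.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ with the following property. Let $G$ be any compact group, let $A\subseteq G\times G$ have measure $\alpha$, and let $0<\epsilon<1/2$. Then some Bohr set $B\subseteq G$ with $\mu(B)\ge1/\tow(C\epsilon^{-2})$ satisfies
$$
\frac1{\mu(B)}\int_B\Lambda_A(r)\,dr\ \ge\ m'(\alpha)+c\Delta(\alpha)-\epsilon .
$$
\end{theorem}

For $\alpha<\alpha_{n_0}$ we do not improve Berger's constant; what is new there is the class of groups and the bound on $\mu(B)$. For larger $\alpha$, the term $c\Delta(\alpha)$ is best possible apart from the value of $c$.

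\begin{corollary}\label{cor:finite}
If $G$ is a finite group of order at least $\tow(C'\epsilon^{-2})$, with $C'$ absolute, and $A\subseteq G\times G$ has density $\alpha$, then $\Lambda_A(r)\ge m'(\alpha)+c\Delta(\alpha)-\epsilon$ for some $r$ other than the identity. For every family $\mc F$ as above, $M_{\mc F}-m'\asymp\Delta$ on $[\alpha_{n_0},1]$, and $M_{\mc F}(\alpha_n)=t_n$ for all $n\ge n_0$.
\end{corollary}

In Section \ref{sec:concl} we show that a tower cannot be avoided in Theorem \ref{thm:main}. We also show that no such gain is available in the grid $[N]^2$, where the optimal constant is exactly $m'(\alpha)$ for $\alpha\ge\alpha_{n_0}$.

The earlier proofs cut $G\times G$ into boxes, bound the corner count in each box by a value of $m$, and average. This can be tight only if nearly all boxes resemble the examples above, with $n$ colors in some boxes and $n+1$ in others. We add a second count, in which the difference ranges over all of $G$. The three points of a corner then lie in different boxes, and the mismatch between $n$ and $n+1$ produces extra corners.

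\subsection{Notation}
Groups are written multiplicatively and $\mu$ is Haar probability measure. We assume $G$ is metrizable. This loses nothing, because up to a null set $A$ is pulled back from a metrizable quotient. We put $\mu_X=\ind_X/\mu(X)$ and $f*g(x)=\int f(s)g(s^{-1}x)\,ds$. All $L^p$ norms $\norm{\cdot}_p$ refer to probability measures. We write $\dist x$ for the distance from $x$ to $\Z$, and $\tow(h)$ for a tower of twos of height $\lceil h\rceil$. Constants implied by $O$, $\lesssim$ and $\asymp$ are absolute unless we say otherwise. The letters $i,j,k$ denote the indices $1,2,3$ in some order, so a sum $\sum_i$ of an expression symmetric in $j,k$ has three terms.

\section{Bohr set preliminaries}
For a continuous unitary representation $\rho$ of finite dimension and $\kappa>0$, the associated \textit{Bohr set} is
$$
B(\rho,\kappa)=\{r\in G:\norm{\rho(r)-I}_{\mathrm{op}}<\kappa\}.
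$$
It is invariant under inversion and conjugation, and $B(\rho,\kappa)B(\rho,\kappa')\subseteq B(\rho,\kappa+\kappa')$. For abelian $G$ this is the usual notion, as $\rho$ is a sum of characters. The trivial representation shows that $G$ is a Bohr set.

\begin{fact}\label{fact:vol}
If $\dim\rho=d$ and $\kappa\le1$, then $\mu(B(\rho,\kappa))\ge(\kappa/7)^{2d^2}$.
\end{fact}
\begin{proof}
The unit ball of the operator norm is covered by $(1+6/\kappa)^{2d^2}$ balls of radius $\kappa/3$. The preimage of each under $\rho$ lies in a translate of $B(\rho,\kappa)$.
\end{proof}

The next lemma is a crude form of Bourgain's choice of a regular radius \cite{bourgain}.

\begin{lemma}\label{lem:radius}
Let $B_0=B(\rho,\kappa_0)$, with $\dim\rho=d$ and $0<\kappa_0,\epsilon<1/2$. There are Bohr sets $B,B'$ of measure at least $(\epsilon\kappa_0)^{O(d^4)}$ with $BB'\subseteq B_0$ and $\norm{\mu_B*\mu_{B'}-\mu_B}_1\le\epsilon$.
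\end{lemma}
\begin{proof}
Let $s=\lceil\epsilon^{-1}(14/\kappa_0)^{2d^2}\rceil$ and $\kappa'=\kappa_0/4s$. The interval $[\kappa_0/2,\kappa_0]$ splits into $s$ intervals $[\kappa-\kappa',\kappa+\kappa']$. For one of them the annulus $B(\rho,\kappa+\kappa')\setminus B(\rho,\kappa-\kappa')$ has measure at most $1/s\le\epsilon\mu(B(\rho,\kappa))$. Take $B=B(\rho,\kappa)$ and $B'=B(\rho,\kappa')$. The functions $\mu_B*\mu_{B'}$ and $\mu_B$ agree off the annulus and differ by at most $1/\mu(B)$ on it.
\end{proof}

We use two uniformity norms. For $h:G\to[-1,1]$, let $\norm h_u$ be the supremum of $\norm{\int h\rho}_{\mathrm{op}}$ over irreducible $\rho$. By Plancherel's theorem, any $\rho$ for which this operator norm exceeds $\eta$ has dimension at most $\eta^{-2}$. Also, convolution by $h$ on either side has norm at most $\norm h_u$ on $L^2$, whence
\begin{equation}\label{eq:fourier}
\norm{h_1*h_2*h_3}_\infty\le\min_i\norm{h_i}_u\qquad\text{whenever all }|h_i|\le1 .
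\end{equation}
For $F:G^2\to\R$, let $\norm F_\square$ be the supremum of $|\iint F(x,y)u(x)v(y)|$ over $u,v:G\to[-1,1]$. Since $(\theta*\mu_{B'})(xy)=\int\theta(xs)\mu_{B'}(s^{-1}y)\,ds$, for such $u,v$ we have
\begin{equation}\label{eq:box}
\Big|\iint F(x,y)u(x)v(y)\,(\theta*\mu_{B'})(xy)\Big|\le\frac{\norm\theta_\infty\norm F_\square}{\mu(B')}.
\end{equation}

\section{Regularity lemma}
The following lemma compares a labeling of $G$ with the local frequencies of its labels. Its bounds involve only a fixed number of exponentials, because the partition in its conclusion is much coarser than the one on which we run the energy increment. A similar grouping by predicted values is used in multicalibration \cite{hkrr}.

\begin{lemma}\label{lem:bohrreg}
Let $0<\epsilon<1/2$, let $\ell:G\to[L]$ be measurable, and let $I_l$ be the indicator of $\ell^{-1}(l)$. There are a partition $\mc R$ of $G$ into at most $K=(2L/\epsilon)^L$ parts and a Bohr set $B_0=B(\rho,\kappa_0)$, with $\dim\rho$ and $1/\kappa_0$ at most $\exp((L/\epsilon)^{O(1)})$, such that the following hold for $q_l=\E(I_l|\mc R)$.
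\begin{enumerate}
\item For all $x$ outside a set of measure $\epsilon$, the set $xB_0$ lies in one part of $\mc R$.
\item For every $r\in G$,
$$
\sum_{\substack{R_1,R_2,R_3\in\mc R\\ l_1,l_2,l_3\in[L]}}\Big|\big(I_{l_1}\ind_{R_1}*I_{l_2}\ind_{R_2}*I_{l_3}\ind_{R_3}\big)(r)-\big(q_{l_1}\ind_{R_1}*q_{l_2}\ind_{R_2}*q_{l_3}\ind_{R_3}\big)(r)\Big|\le6\epsilon .
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\eta=\epsilon/(LK)^3$, $s=\lceil4/\eta^2\rceil$ and $\kappa_0=\epsilon\eta/16s$. We refine a partition $\mc Q$, initially trivial. Given $\mc Q$, let $\tilde q_l=\E(I_l|\mc Q)$, and let $\mc R$ be the coarsening of $\mc Q$ according to the vector $(\lfloor L\tilde q_l/\epsilon\rfloor)_{l\in[L]}$. Then $|\mc R|\le K$ and $|\tilde q_l-q_l|\le\epsilon/L$. We stop if $\norm{(I_l-\tilde q_l)\ind_R}_u\le\eta$ for all $l$ and all $R\in\mc R$.

Otherwise some $(I_l-\tilde q_l)\ind_R$ has inner product of modulus greater than $\eta$ with a function $\chi(x)=\langle\rho'(x)v,w\rangle$, where $v,w$ are unit vectors and $\dim\rho'\le\eta^{-2}$. Refine $\mc Q$ to $\mc Q'$ using the preimages under $\chi$ of a square grid of mesh $\eta/4$ in $\mathbb C$. By averaging over translates of the grid, we may assume that $\chi(x)$ is within $\kappa_0$ of a grid line only on a set of measure at most $16\kappa_0/\eta=\epsilon/s$. As $|\chi-\E(\chi|\mc Q')|\le\eta/2$, we get $\norm{\E(I_l|\mc Q')-\tilde q_l}_2\ge\eta/2$. So the energy $\sum_l\norm{\tilde q_l}_2^2\le1$ grows by at least $\eta^2/4$, and we stop within $s$ steps.

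Let $\rho$ be the direct sum of the trivial representation and all the $\rho'$ used. Each $\chi$ varies by less than $\kappa_0$ between $x$ and any point of $xB_0$, which gives (1). For (2), replacing $I$ by $\tilde q$ in all three positions costs at most $3\eta$ per term by \eqref{eq:fourier}, so at most $3\epsilon$ in total. Replacing $\tilde q$ by $q$ then costs at most $\epsilon$ per position, since $\sum_l|\tilde q_l-q_l|\le\epsilon$ and $\sum_l\tilde q_l=\sum_lq_l=1$.
\end{proof}

\subsection{Graph regularity}
We need the standard strong regularity lemma (see \cite{ls}), with its bound.

\begin{lemma}\label{lem:strong}
Let $F_1,F_2,F_3:G^2\to[0,1]$, let $\epsilon>0$, and let $\Phi\ge1$ be an increasing function. There are a labeling $\ell:G\to[L]$ and decompositions $F_i=F_i^0+F_i^1+F_i^2$ such that
$$
F_i^0=\E(F_i\,|\,\ell(x),\ell(y)),\qquad\norm{F_i^1}_2\le\epsilon,\qquad\norm{F_i^2}_\square\le1/\Phi(L),\qquad|F_i^2|\le1 .
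$$
Here $L$ is bounded by the result of applying $L\mapsto2^{O(\Phi(L)^2)}L$ to $1$ at most $3\epsilon^{-2}$ times.
\end{lemma}
\begin{proof}
Given a partition with $L$ parts, the Frieze--Kannan lemma \cite{fk} provides a refinement with $2^{O(\Phi(L)^2)}L$ parts whose box averages approximate each $F_i$ to within $1/\Phi(L)$ in $\norm\cdot_\square$. Iterate. The sum over $i$ of the squared $L^2$ norms of the box averages is increasing and at most $3$, so some early step increases it by at most $\epsilon^2$. Let $F_i^0$ and $F_i^0+F_i^1$ be the box averages before and after that step.
\end{proof}

\section{Counting}
Let $P=\{t\in G^3:t_1t_2t_3=1\}$. Any two coordinates parametrize $P$, and all three choices give it the same probability measure. A \textit{model} consists of a simple function $x\mapsto q(x)$ from $G$ to the probability vectors on some $[L]$, and a simple function $t\mapsto\phi_t$ from $P$ to the maps $[L]^3\to[0,1]$. We regard $\phi_t$ as a random variable on the space $\Omega_t=[L]^3$ with measure $q(t_1)\otimes q(t_2)\otimes q(t_3)$. The \textit{density} of the model is $\int_P\E\phi_t\,dt$.

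Give $G^*=G\times[L]$ the probability measure $q_l(x)\,dx$. A family of functions $u_t(l_j,l_k)$ can be \textit{glued} to the function
$$
u^*\big((x_j,l_j),(x_k,l_k)\big)=u_t(l_j,l_k),\qquad\text{where $t\in P$ has $t_j=x_j$ and $t_k=x_k$}.
$$
Two properties are immediate. The distribution of $u^*$ is the average of the distributions of the $u_t$. The marginal of $u^*$ at $(x_j,l_j)$ is the average of $\E(u_t|l_j)$ over those $t$ with $t_j=x_j$. Let $F_i^*$ be glued from $\E(\phi_t|l_j,l_k)$, and define the \textit{local} and \textit{global counts}
$$
\Tl=\int_PT(\phi_t)\,dt,\qquad\Tg=\int_{(G^*)^3}F_1^*F_2^*F_3^* .
$$
The construction of $\phi_t$ below follows \cite{man,berger}.

\begin{proposition}\label{prop:model}
Let $A\subseteq G\times G$ have measure $\alpha$ and let $0<\epsilon<1/2$. There are a Bohr set $B$ with $\mu(B)\ge1/\tow(O(\epsilon^{-2}))$ and a model of density $\alpha$ such that
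$$
\int\Lambda_A\,\mu_B=\Tl+O(\epsilon),\qquad\int\Lambda_A=\Tg+O(\epsilon).
$$
\end{proposition}
\begin{proof}
Identify $G\times G$ with $P$ through the coordinates $(t_1,t_3)$. With indices modulo $3$, let $F_i(x_{i+1},x_{i+2})$ be the value of $\ind_A$ at the point of $P$ having these two coordinates. If $r=(x_1x_2x_3)^{-1}$, the three points so obtained from $x\in G^3$ are $(rx_1,x_3)$, $(x_1,x_3)$ and $(x_1,x_3r)$. So for every symmetric $\nu$,
\begin{equation}\label{eq:count}
\int\Lambda_A\,\nu=\int_{G^3}F_1F_2F_3\ \nu(x_1x_2x_3).
\end{equation}
Apply Lemma \ref{lem:strong} with $\Phi(L)=\exp\exp((L/\epsilon)^{C_1})$, then Lemma \ref{lem:bohrreg} to the resulting labeling, and then Lemma \ref{lem:radius}. If the absolute constant $C_1$ is large enough,
\begin{equation}\label{eq:Phi}
\Phi(L)\ge\frac{K^3L^2}{\epsilon\,\mu(B)\mu(B')}.
\end{equation}
Both $L$ and $\Phi(L)$ are at most $\tow(O(\epsilon^{-2}))$, so $B$ is as large as claimed. We view $F_i^0$ also as a function of two labels, and put $\Pi=F_1^0F_2^0F_3^0:[L]^3\to[0,1]$.

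\smallskip\noindent\textit{The two counts.} The function $\nu=\mu_B*\mu_{B'}$ is symmetric, conjugation invariant, supported on $B_0$, and within $\epsilon$ of $\mu_B$ in $L^1$. Replace each $F_i$ in \eqref{eq:count} by $F_i^0$ in turn. The part $F_i^1$ contributes at most $\epsilon$, since $\nu$ integrates to $1$ in $x_i$. For $F_i^2$, fix $x_i$ and write $\nu(x_1x_2x_3)=(\theta*\mu_{B'})(x_{i+1}x_{i+2})$ with $\theta(s)=\mu_B(x_is)$. By \eqref{eq:box} and \eqref{eq:Phi}, this part also contributes at most $\epsilon$. Lemma \ref{lem:bohrreg}(2) now gives
$$
\int\Lambda_A\,\mu_B=\int\nu(r)\sum_{l\in[L]^3}\Pi(l)\,(q_{l_1}*q_{l_2}*q_{l_3})(r)\,dr+O(\epsilon).
$$
By Lemma \ref{lem:bohrreg}(1), $\sum_l\norm{q_l(\cdot\,r)-q_l}_1\le2\epsilon$ for $r\in B_0$, so we may evaluate the convolution at the identity. We obtain the first of the estimates
\begin{equation}\label{eq:two}
\int\Lambda_A\,\mu_B=\int_P\E_{\Omega_t}\Pi\,dt+O(\epsilon),\qquad\int\Lambda_A=\int_{(G^*)^3}\Pi+O(\epsilon).
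\end{equation}
The second follows from the same replacement with $\nu=1$, because the label has the same distribution on $G^*$ as $\ell$ has on $G$.

\smallskip\noindent\textit{The model.} For $V=R_1\times R_2\times R_3$ with $R_i\in\mc R$, and $l\in[L]^3$, put
$$
w(V,l)=\int_{P\cap V}\prod_iq_{l_i}(t_i),\qquad w'(V,l)=\int_{P\cap V}\prod_iI_{l_i}(t_i),\qquad a(V,l)=\int_{P\cap V}\ind_A\prod_iI_{l_i}(t_i).
$$
For $t\in V$ let $\phi_t(l)=\min(1,a/w)$, interpreted as $0$ if $w=0$. We have $a\le w'$, and $\sum_{V,l}|w-w'|\le6\epsilon$ by Lemma \ref{lem:bohrreg}(2). Hence $\sum_{V,l}|a-w\phi|\le6\epsilon$, and the model has density $\alpha+O(\epsilon)$. We claim that
\begin{equation}\label{eq:marg}
\int_P\norm{\E(\phi_t|l_j,l_k)-F_i^0}_{L^1(\Omega_t)}dt=O(\epsilon).
\end{equation}
By cyclic symmetry take $i=3$. The left side is $\sum_{V,l_1,l_2}|\sum_{l_3}(w\phi-wF_3^0)|$. Replacing $w\phi$ by $a$ and $wF_3^0$ by $w'F_3^0$, we bound it by
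$$
12\epsilon+\sum_{V,l_1,l_2}\Big|\iint(F_3^1+F_3^2)(x,y)\,(I_{l_1}\ind_{R_1})(x)\,(I_{l_2}\ind_{R_2})(y)\,\theta_{R_3}(xy)\Big|,
$$
where $\theta_R(s)=\ind_R(s^{-1})$. The part $F_3^1$ contributes at most $\epsilon$. By Lemma \ref{lem:bohrreg}(1) we have $\sum_R\norm{\theta_R-\theta_R*\mu_{B'}}_1\le2\epsilon$, so in the part $F_3^2$ we may replace $\theta_R$ by $\theta_R*\mu_{B'}$. Then \eqref{eq:box} and \eqref{eq:Phi} bound the sum of the at most $K^3L^2$ terms by $\epsilon$. This proves \eqref{eq:marg}.

The left side of \eqref{eq:marg} also equals $\norm{F_i^*-F_i^0}_1$. So the main terms in \eqref{eq:two} are $\Tl+O(\epsilon)$ and $\Tg+O(\epsilon)$. Finally, we make the density exactly $\alpha$ by taking a convex combination of the $\phi_t$ with the constant $0$ or $1$. This changes both counts by $O(\epsilon)$.
\end{proof}

\section{The variational problem near density one}\label{sec:var}
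From now on $p>0$ is smaller than a suitable absolute constant. Let $\psi=1-\phi$ take values in $[0,1]$ on a product of three finite probability spaces, and put
$$
f_i=\E(\psi|x_j,x_k),\qquad a_i=\E(\psi|x_i).
$$
Expanding the product, $T(1-\psi)=1-3\E\psi+\sum_i\E a_i^2-T(\psi)$. Define
$$
b=3p-2p^2,\qquad\sigma_0=p^2+20p^3-36p^4+16p^5,\qquad\sigma=1-3b+3b^2-\sigma_0=(1-p)(1-2p)^4 .
$$
If $p=1/n$ and $\psi$ indicates that two of three uniform elements of $[n]$ agree, then $f_i=1$ when $x_j=x_k$, and $f_i=2p$ otherwise. In this \textit{coloring example}, $a_i=b$, $T(\psi)=\sigma_0$ and $T(1-\psi)=\sigma$.

Let $\Gamma$ be the curve defined by $\Gamma(1-b)=\sigma$ as $p$ varies. It passes through the points $(\alpha_n,t_n)$, and $\Gamma''=52/9+O(p)$. With primes on $\sigma_0$ and $b$ denoting $d/dp$, put $\xi=\sigma_0'/b'=\frac23p+O(p^2)$. The height of the point $(\E\phi,T(\phi))$ above the tangent to $\Gamma$ at $1-b$ is the \textit{excess}
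\begin{equation}\label{eq:excess}
\mc E(\psi)=\sum_i\norm{a_i-b}_2^2+\xi(\E\psi-b)-T(\psi)+\sigma_0 .
\end{equation}
We will show that it is nonnegative and controls how far $\psi$ is from having the structure of the coloring example.

\subsection{Sparse graphs}
A \textit{graph} $e$ on a product of three probability spaces, not necessarily finite, is a triple of $\{0,1\}$-valued functions $e_i(x_j,x_k)$. Its six \textit{degrees} are the functions $d_{ij}=\E(e_j|x_i)$. We write $\bar e_i=1-e_i$, $\psi_e=\max_ie_i$, and
$$
S=\sum_{i\ne j}\norm{d_{ij}-p}_2^2,\qquad W=\sum_i\E[\bar e_ie_je_k],\qquad\delta_i=\E e_i-p,\qquad\delta=\sum_i\delta_i .
$$
For a finite graph $H$ with its vertices properly colored by $1,2,3$, let $t(H)$ be the density of color-preserving homomorphisms from $H$ to $e$. In this subsection all degrees are at most $Kp$, and implied constants may depend on $K$ and $H$.

\begin{lemma}\label{lem:trees}
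The following hold.
\begin{enumerate}
\item Each of $\E(e_1e_2|x_i)$, $\E(e_1e_3|x_i)$, $\E(e_2e_3|x_i)$ and $\E(e_1e_2e_3|x_i)$ is $O(p^2)$ pointwise, and is within $O(p\sqrt{S+W})$ of $p^2$ in $L^2$.
\item $p|\delta_i-\delta/3|=O(S+W)$.
\item Suppose that $H$ is a forest with $r\ge1$ edges, or becomes one when an edge of a triangle is deleted. Then $t(H)=p^r+rp^{r-1}\delta/3+O(p^{r-2}(S+W))$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $H$ be a forest with $r$ edges. Fix a root, and consider the density of $H$ as a function of the image of the root. Integrating out leaves shows that it is $O(p^r)$. Integrating out one leaf other than the root produces a degree $d$ at its neighbor, and by Cauchy--Schwarz, replacing $d$ by $p$ changes the rooted density by $O(p^{r-1}\sqrt S)$ in $L^2$. By induction, the rooted density is within $O(p^{r-1}\sqrt S)$ of $p^r$ in $L^2$. This gives (1) for paths. The function $\E(e_1e_2e_3|x_i)$ differs from $\E(e_je_k|x_i)$ by a function that is $O(p^2)$ and has $L^1$ norm at most $W$, which completes (1).

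Let $v$ be a leaf of $H$ whose edge is of type $e_i$. Rooting $H-v$ at the neighbor of $v$, the estimate just proved gives $t(H)=p\,t(H-v)+p^{r-1}\delta_i+O(p^{r-2}S)$. Hence $t(H)=p^r+p^{r-1}\sum\delta_i+O(p^{r-2}S)$, with one summand for each edge. In particular
\begin{equation}\label{eq:path}
\E[e_je_k]=p^2+p(\delta_j+\delta_k)+O(S).
\end{equation}
These three numbers are all within $W$ of $\E[e_1e_2e_3]$, which gives (2), and then (3) for forests. Deleting an edge of a triangle changes $t(H)$ by $O(p^{r-2}W)$, as we see by integrating out the $r-2$ edges not in the triangle.
\end{proof}

If $S=W=0$, the graph is a union of complete tripartite blocks whose sides have measure $p$, so $1/p$ is an integer. We need a robust version of this.

\begin{lemma}\label{lem:integer}
We have $p^3\dist{1/p}\lesssim S+W+p|\delta|$.
\end{lemma}
\begin{proof}
Call the right side $D_0$. By Lemma \ref{lem:trees}(2), $p|\delta_i|=O(D_0)$. Put $\hat d_{ij}=\max(d_{ij},p/2)$ and
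$$
N_i(x_j,x_k)=e_i(x_j,x_k)\big(\hat d_{ji}(x_j)\,\hat d_{ki}(x_k)\big)^{-1/2}.
$$
By Cauchy--Schwarz, $N_i$ is the kernel of a contraction on $L^2$. For $\theta\in\{1/2,1\}$ and a product over at most six degrees,
$$
\prod(\hat d/p)^{-\theta}=1-\theta\sum(d/p-1)+O\Big(\sum(d/p-1)^2\Big).
$$
If $d$ is one of the two degrees of $e_i$, then $\E[e_i(d-p)]=\E[d(d-p)]=O(D_0)$ and $\E[e_i(d-p)^2]=O(pS)$. Lemma \ref{lem:trees} gives $\E[e_1e_2e_3]=p^2+O(D_0)$ and, for every degree $d$,
$$
\E[e_1e_2e_3(d-p)]=O(pD_0),\qquad\E[e_1e_2e_3(d-p)^2]=O(p^2S).
$$
It follows that $\E N_i^2$ and $\E[N_1N_2N_3]$ are all equal to $1/p+O(D_0/p^3)$.

Let $s$ run over the singular values of $N_i$, so that $\E N_i^2=\sum_ss^2$. H\"older's inequality for Schatten norms gives $\E[N_1N_2N_3]\le\frac13\sum_i\sum_ss^3$. Therefore $\sum_i\sum_ss^2(1-s)=O(D_0/p^3)$. Since $\dist{s^2}\le4s^2(1-s)$ on $[0,1]$, the number $\E N_1^2$ is within $O(D_0/p^3)$ of an integer, and so is $1/p$.
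\end{proof}

\subsection{The main term}
Given $\psi$ and a graph $e$, put
$$
u_i=f_ie_i,\qquad\zeta=\psi(1-\psi_e),\qquad\tilde\psi=\psi(e_1+e_2+e_3)+\zeta,\qquad\tilde a_i=\E(\tilde\psi|x_i),\qquad g_{ij}=\E(u_j|x_i),
$$
$$
z=\E\zeta,\qquad\omega_i=\E[u_i(1-u_i)],\qquad\omega=\sum_i\omega_i,\qquad W'=\sum_i\E[(1-u_i)u_ju_k].
$$
When $e$ marks the pairs on which $f_i$ is large, the main term of the excess will be
$$
J=\sum_i\norm{\tilde a_i-3p}_2^2+\tfrac23p\,\E\tilde\psi-p^2-\E[u_1u_2u_3].
$$

\begin{lemma}\label{lem:J}
If all $a_i\le19p$, then for every graph $e$, with an absolute implied constant,
$$
\sum_i\norm{\tilde a_i-3p}_2^2+\sum_{i\ne j}\norm{g_{ij}-p}_2^2+W'+p(z+\omega)\lesssim J .
$$
\end{lemma}
\begin{proof}
Let $\beta=\E\tilde\psi/3$. If $\beta=0$ then $\psi=0$ and $J=26p^2$, so assume $\beta>0$. With $V=\sum_i\Var\tilde a_i$ we have
\begin{equation}\label{eq:Jform}
J=V+26(\beta-p)^2+\beta^2-\E[u_1u_2u_3].
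\end{equation}
Put $X_i=\E u_i$, $Y_i=\E u_i^{3/2}$, $Z_i=\E u_i^2$ and $Z=\sum_iZ_i$. Then $\omega_i=X_i-Z_i$, $\sum_iX_i=3\beta-z$ and $Z=3\beta-z-\omega$. We write $X^\circ$ for the vector $(X_1,X_2,X_3)$ minus its mean, and similarly for other triples. Define the following functions of $x_i$:
$$
g_i=g_{ij}+g_{ik},\qquad s_{ij}=\E(u_j^{3/2}|x_i),\qquad h_i=\E(u_j^2+u_k^2|x_i),\qquad y_i=\E(\psi e_i|x_i).
$$
Then $\tilde a_i=g_i+y_i+\E(\zeta|x_i)$, and so $h_i\le g_i\le\tilde a_i-y_i$.

By the AM--GM inequality, $\E[u_1u_2u_3]\le\frac13\sum_i\E(u_ju_k)^{3/2}=\frac13\sum_i\E[s_{ij}s_{ik}]$. By Cauchy--Schwarz, $(s_{ij}+s_{ik})^2\le h_ig_i$. With $Q=\sum_i\E[h_ig_i]$ and $U_0=\sum_i\Var(s_{ij}-s_{ik})$, we deduce that
\begin{equation}\label{eq:amgm}
12\,\E[u_1u_2u_3]\le Q-3|Y^\circ|^2-U_0 .
\end{equation}

\smallskip\noindent\textit{Bounding $Q$.} Let $\hat h_i=\min(h_i,\frac{13}4\beta)$. Then $h_i-\hat h_i\le(\tilde a_i-\frac{13}4\beta)_+\le(\tilde a_i-3\beta)^2/\beta$. We use that $\hat h_i$ and $u_i$ are independent, that $\E[(1-\psi)u_i]=\omega_i$, and that $X_i\le3\beta$. This gives
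$$
\E[h_iy_i]\ge\E[\hat h_i\psi u_i]\ge X_i\,\E\hat h_i-\tfrac{13}4\beta\omega_i\ge X_i(Z-Z_i)-3\Var\tilde a_i-\tfrac{13}4\beta\omega_i .
$$
Put $C_0=\sum_i\Cov(h_i,\tilde a_i)$, so that $\sum_i\E[h_i\tilde a_i]=6\beta Z+C_0$. We have
$$
6\beta Z-\sum_iX_i(Z-Z_i)=(4\beta+\tfrac23z)Z+\langle X^\circ,Z^\circ\rangle\le12\beta^2-2\beta z-4\beta\omega+\langle X^\circ,Z^\circ\rangle ,
$$
and therefore
\begin{equation}\label{eq:Q}
Q\le\sum_i\E[h_i(\tilde a_i-y_i)]\le12\beta^2-2\beta z-\tfrac34\beta\omega+\langle X^\circ,Z^\circ\rangle+3V+C_0 .
\end{equation}

\smallskip\noindent\textit{Bounding $C_0$.} Let $U=\sum_i\Var h_i$. As $h_i^2\le h_ig_i$, we have $U\le Q-\frac43Z^2-|Z^\circ|^2$. Also $\frac43Z^2\ge12\beta^2-8\beta(z+\omega)$, and
$$
\langle X^\circ,Z^\circ\rangle-|Z^\circ|^2=\sum_i\omega_i(Z_i-Z/3)\le2\beta\omega .
$$
So \eqref{eq:Q} gives $U\le6\beta z+\frac{37}4\beta\omega+3V+C_0$. Inserting this in $C_0\le8V+U/32$ and solving for $C_0$,
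\begin{equation}\label{eq:C0}
C_0\le8.4V+0.2\beta z+0.3\beta\omega .
\end{equation}

\smallskip\noindent\textit{Bounding the asymmetry.} Let $\eta_i=(X_i+Z_i)/2-Y_i$, which lies in $[0,\omega_i/2]$. Then
$$
\langle X^\circ,Z^\circ\rangle-3|Y^\circ|^2=\tfrac32|\eta^\circ|^2-\tfrac14|\omega^\circ|^2-2|Y^\circ-\tfrac12\eta^\circ|^2 .
$$
Since the $\eta_i$ are nonnegative, $\frac32|\eta^\circ|^2\le\sum_i\eta_i^2\le\frac14\sum_i\omega_i^2$. Thus the first two terms total at most $\omega^2/12\le\beta\omega/4$. Combining this with \eqref{eq:amgm}, \eqref{eq:Q} and \eqref{eq:C0},
$$
12\,\E[u_1u_2u_3]\le12\beta^2+11.4V-1.8\beta z-0.2\beta\omega-U_0-2|Y^\circ-\tfrac12\eta^\circ|^2 .
$$
By \eqref{eq:Jform}, we conclude that
$$
V+(\beta-p)^2+\beta(z+\omega)+U_0+|Y^\circ-\tfrac12\eta^\circ|^2\lesssim J .
$$
This bounds $\sum_i\norm{\tilde a_i-3p}_2^2$. It also bounds $p(z+\omega)$, because if $\beta<p/2$ then $p(z+\omega)\le3p\beta\le6(\beta-p)^2$.

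\smallskip\noindent\textit{The remaining terms.} Write $g\approx g'$ if $\norm{g-g'}_2^2=O(J)$. All the constants and functions of $x_i$ compared below are $O(p)$, so $\norm{g-g'}_1=O(z+\omega)$ implies $g\approx g'$. Thus $\eta_i\approx0$ and $X_i\approx Y_i$. It follows that $Y_1\approx Y_2\approx Y_3$ and $X_i\approx\beta\approx p$, and then that $g_{ij}\approx s_{ij}\approx s_{ik}\approx g_{ik}$. Moreover
$$
\norm{y_i-X_i}_1\le\E[e_i|\psi-f_i|]\le2\E[e_if_i(1-f_i)]=2\omega_i ,
$$
so $y_i\approx p$. Hence $g_i\approx\tilde a_i-p\approx2p$, and $g_{ij}\approx p$. Finally,
$$
\sum_i\E[u_ju_k]=\sum_i\E[g_{ij}g_{ik}]=2p\,\E\tilde\psi-3p^2+O(J)=3\E[u_1u_2u_3]+O(J),
$$
which says that $W'=O(J)$.
\end{proof}

\subsection{Stability}
\begin{proposition}\label{prop:stab}
For every $\psi$ there are a function $0\le\psi'\le\psi$ with all $\E(\psi'|x_i)\le19p$, and a graph $e$ with all degrees $O(p)$, such that
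$$
S+W+p\norm{\psi'-\psi_e}_1+p\norm{\psi-\psi'}_1\lesssim\mc E(\psi).
$$
In particular, $\mc E(\psi)\ge0$.
\end{proposition}
\begin{proof}
Discard points of probability zero. The derivative of $\mc E$ with respect to $\psi(x)$, divided by the probability of $x$, is
\begin{equation}\label{eq:grad}
2\sum_ia_i-\sum_i\E(f_jf_k|x_j,x_k)-6b+\xi .
\end{equation}
Since $\E(f_jf_k|x_j,x_k)\le\min(a_j,a_k)$, this is at least $\sum_ia_i-18p$. Let $\psi'$ minimize $\mc E(\psi')-p\E\psi'$ subject to $0\le\psi'\le\psi$. Then $\mc E(\psi')+p\norm{\psi-\psi'}_1\le\mc E(\psi)$. Wherever $\psi'>0$, the derivative \eqref{eq:grad} at $\psi'$ is at most $p$. So all the marginals $\E(\psi'|x_i)$ are at most $19p$, and we may assume from now on that $\psi=\psi'$.

Let $\tau>0$ be a small absolute constant, chosen below, and let $e_i$ be the indicator of $f_i\ge\tau$. The degrees are at most $19p/\tau$. Put $D=S+W+p\norm{\psi-\psi_e}_1$. We have
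$$
W\le W'/\tau^2,\qquad\norm{\psi-\psi_e}_1\le z+\sum_i\E(e_i-u_i)\le z+\omega/\tau,\qquad\norm{d_{ij}-g_{ij}}_2^2\le19p\,\omega/\tau^2 .
$$
So $D=O_\tau(J)$ by Lemma \ref{lem:J}, and it suffices to prove that $\mc E(\psi)\ge J/2$. We estimate the terms of \eqref{eq:excess} in order.

\smallskip\noindent\textit{The quadratic term.} We have $\tilde\psi=\psi+\psi\pi$, where $\pi=\sum_ie_je_k-e_1e_2e_3$. By Lemma \ref{lem:trees}(1), $\norm{\E(\pi|x_i)-2p^2}_2^2=O_\tau(p^2D)$. The function $\E((1-\psi)\pi|x_i)$ is $O_\tau(p^2)$ and has mean at most $2D/p$. Together these give $\norm{(a_i-b)-(\tilde a_i-3p)}_2^2=O_\tau(pD)$. By Lemma \ref{lem:J},
\begin{equation}\label{eq:e1}
\sum_i\norm{a_i-b}_2^2\ge\sum_i\norm{\tilde a_i-3p}_2^2-O_\tau(\sqrt p\,J).
\end{equation}

\smallskip\noindent\textit{The linear term.} Lemma \ref{lem:trees}(3) gives $\E[\psi\pi]\le\E\pi=2p^2+\frac43p\delta+O_\tau(D)$. Also $\E\tilde\psi-3p=\delta+O(D/p)$. Using $\xi=\frac23p+O(p^2)$ and $\xi(1-\frac43p)=\sigma_0'/3$, we get
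\begin{equation}\label{eq:e2}
\xi(\E\psi-b)\ge\tfrac23p(\E\tilde\psi-3p)+(\sigma_0'-2p)\delta/3-O_\tau(pD).
\end{equation}

\smallskip\noindent\textit{The cubic term.} Write $f_i=u_i+v_i$, so that $0\le v_i\le\tau\bar e_i$, and expand $T(\psi)=\E[f_1f_2f_3]$. The terms with exactly one factor $v$ total at most $\tau W'$. For the terms with two or three, note that
$$
v_i\le\bar e_iw_i+\E(\zeta|x_j,x_k),\qquad\text{where }w_i:=\E(e_j+e_k|x_j,x_k)=d_{jk}+d_{kj}.
$$
Replace each $v_i$ in these terms by $\min(v_i,\bar e_iw_i)$, one factor at a time. Each of the nine replacements costs at most $19\tau pz$, since one of the other two factors is at most $\tau$ and the remaining one has marginals at most $19p$. Hence
$$
T(\psi)\le\E[u_1u_2u_3]+\tau W'+171\tau pz+\Theta,\qquad\Theta:=\sum_i\E[e_i\,\bar e_jw_j\,\bar e_kw_k]+\E\prod_i\bar e_iw_i .
$$
On expansion, $\Theta$ is a fixed linear combination of densities $t(H)$, each $H$ being a subgraph of a triangle with pendant edges attached. Each has $r\ge3$ in Lemma \ref{lem:trees}(3). So for a fixed polynomial $\Theta_0$,
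$$
\Theta=\Theta_0(p)+\Theta_0'(p)\delta/3+O_\tau(pD).
$$
When $p=1/n$ and $e_i$ indicates $x_j=x_k$ on $[n]^3$, we have $S=W=\delta=0$, $w_i=2p$ and $\Theta=\sigma_0-p^2$. This holds for all large $n$, so $\Theta_0=\sigma_0-p^2$ identically. Therefore
\begin{equation}\label{eq:e3}
T(\psi)-\sigma_0\le\E[u_1u_2u_3]-p^2+(\sigma_0'-2p)\delta/3+\tau W'+171\tau pz+O_\tau(pD).
\end{equation}

The multiples of $\delta$ in \eqref{eq:e2} and \eqref{eq:e3} cancel. With \eqref{eq:e1} we obtain
$$
\mc E(\psi)\ge J-\tau W'-171\tau pz-O_\tau(\sqrt p\,J).
$$
The constant in Lemma \ref{lem:J} does not depend on $\tau$. So we can fix $\tau$ to make $\tau W'+171\tau pz\le J/4$, and then $\mc E(\psi)\ge J/2$ for all small $p$.
\end{proof}

\section{Comparing the two counts}
The local count does not detect whether $1/p$ is an integer, since it can mix coloring examples with different $n$. We now show that the two counts together do detect it.

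\begin{proposition}\label{prop:glue}
Every model of density $1-b$ satisfies $\max(\Tl,\Tg)-\sigma\gtrsim p^3\dist{1/p}$.
\end{proposition}
\begin{proof}
Let $\psi_t=1-\phi_t$ and $\mc E=\int_P\mc E(\psi_t)\,dt$. The mean of $\E\psi_t$ is $b$, so $\Tl=\sigma+\mc E$. Apply Proposition \ref{prop:stab} to each $\psi_t$, of which there are finitely many, obtaining $\psi_t'$ and a graph $e_t$. On $\Omega_t$, suppressing $t$, define
$$
f_i=\E(\psi'|l_j,l_k),\qquad h_i=e_i+\bar e_iw_i,\qquad r_i=\bar e_i(w_i-2p),
$$
where $w_i=d_{jk}+d_{kj}$ as before. Then $0\le h_i\le1$, $|r_i|\lesssim p\bar e_i$ and $\norm{r_i}_2^2\le2S$. The marginal $\E(\psi_e|l_j,l_k)$ is within $W$ of $h_i$ in $L^1$, so $p\norm{f_i-h_i}_1\lesssim\mc E(\psi_t)$. By Lemma \ref{lem:trees}(3),
$$
\E\psi_t'=\E\psi_{e_t}+O(\mc E(\psi_t)/p)=b+(1-\tfrac43p)\delta_t+O(\mc E(\psi_t)/p).
$$

Glue the families $e_i,f_i,h_i,r_i$, and keep the same names for the glued functions. From here on $d_{ij}$, $S$, $W$ and $\delta$ refer to the glued graph on $(G^*)^3$. Let $\beta=\int_P\E\psi_t'\,dt$. By the properties of gluing and Jensen's inequality, the marginals of $e_i$, $f_i$ and $h_i$ on each single variable are $O(p)$, we still have $|r_i|\lesssim p\bar e_i$, and
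\begin{equation}\label{eq:glued}
S+\norm{r_i}_2^2+p\norm{f_i-h_i}_1+p|\beta-b|+p|\delta|\lesssim\mc E .
\end{equation}
Gluing gives no bound on $W$. Instead, we show that $W$ contributes positively to $\Tg$.

The polynomial $\sum_if_jf_k-f_1f_2f_3$ is increasing in each variable on $[0,1]^3$, and $f_i\le1-F_i^*$. Moreover $f_j$ and $f_k$ have the same marginal on the $i$th copy of $G^*$, so $\E[f_jf_k]\ge\beta^2$. As $\E F_i^*=1-b$, it follows that
\begin{equation}\label{eq:Tg}
\Tg\ge1-3b+3b^2-\E[f_1f_2f_3]-O(\mc E).
\end{equation}
Replacing each $f_i$ by $h_i$ changes $\E[f_1f_2f_3]$ by $O(p)\sum_i\norm{f_i-h_i}_1=O(\mc E)$. Write $h_i=g_i+r_i$, where $g_i=2p+\gamma e_i$ and $\gamma=1-2p$, and expand. The kernels $g_i$ and $r_i$ have operator norm $O(p)$ by Schur's test, so the terms with at least two factors $r$ are $O(p\mc E)$. For the terms with one such factor, we use
$$
\E(g_jg_k|x_j,x_k)=4p^2+2p\gamma(d_{jk}+d_{kj})+\gamma^2\E(e_je_k|x_j,x_k),
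$$
where $x_j,x_k$ now denote points of $G^*$. Together with $|r_i|\lesssim p\bar e_i$, this gives
$$
\E[r_ig_jg_k]=4p^2(1+\gamma)\,\E r_i+O(p\mc E+pW).
$$
Since $\E g_i=b+\gamma\delta_i$, we have $\sum_i\E r_i=3(\beta-b)-\gamma\delta+O(\mc E/p)=O(\mc E/p)$. So these terms total $O(p\mc E+pW)$.

It remains to evaluate $\E[g_1g_2g_3]$. By \eqref{eq:path} and \eqref{eq:glued}, $\sum_i\E[e_je_k]=3p^2+O(\mc E)$, and hence $\E[e_1e_2e_3]=p^2-W/3+O(\mc E)$. Therefore
$$
\E[g_1g_2g_3]=8p^3+12\gamma p^3+6\gamma^2p^3+\gamma^3(p^2-W/3)+O(\mc E)=\sigma_0-\gamma^3W/3+O(\mc E).
$$
Substituting into \eqref{eq:Tg} gives $\Tg\ge\sigma+W/4-O(\mc E)$ for small $p$. By Lemma \ref{lem:integer} and \eqref{eq:glued},
$$
p^3\dist{1/p}\lesssim W+\mc E\lesssim\max(\Tg-\sigma,\ \mc E),
$$
and $\mc E=\Tl-\sigma$.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{thm:var}]
The case $\alpha=1$ is trivial. Let $\alpha=1-b\in[\alpha_n,\alpha_{n+1}]$ with $n\ge n_0$, so that $\Delta(\alpha)\asymp p^3\dist{1/p}$. Let $\lambda$ be the affine function with $\lambda(\alpha_n)=t_n$ and $\lambda(\alpha_{n+1})=t_{n+1}$. Since $\Gamma''\asymp1$,
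\begin{equation}\label{eq:chord}
0\le\lambda(\alpha)-\Gamma(\alpha)\lesssim(\alpha-\alpha_n)(\alpha_{n+1}-\alpha)\lesssim p\,\Delta(\alpha).
\end{equation}
In the definition of $m$ we may restrict to step functions with equal steps. Such a $\phi$ is a model over the trivial group, with $\Tl=\Tg=T(\phi)$. So Proposition \ref{prop:glue} and \eqref{eq:chord} give $m(\alpha)-\lambda(\alpha)\gtrsim\Delta(\alpha)$ once $n_0$ is large. The coloring examples show that $m=\lambda$ at the two endpoints.

Because the excess is nonnegative, on all of $[0,1]$ the function $m$ lies above the tangents to $\Gamma$ at $\alpha_n$ and $\alpha_{n+1}$. Outside $[\alpha_n,\alpha_{n+1}]$, one of these tangents lies above $\lambda$. Thus $\lambda\le m$ everywhere, and so $\lambda\le m'$. By convexity, $m'=\lambda$ on $[\alpha_n,\alpha_{n+1}]$.

For the upper bound, take the coloring example $\psi$ whose number of colors is nearest to $1/p$. Its mean differs from $b$ by $O(p^2\dist{1/p})$. It lies on $\Gamma$, so its excess is $O(p^4\dist{1/p}^2)$. Correct the mean to $b$ by a convex combination with the constant $0$ or $1$. This moves $\psi$ by $O(p^2\dist{1/p})$ in $L^1$, and the derivative \eqref{eq:grad} is $O(p)$ along the way. Hence $m(\alpha)\le\Gamma(\alpha)+O(\Delta(\alpha))\le m'(\alpha)+O(\Delta(\alpha))$.
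\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:model} with a small constant multiple of $\epsilon$. By Jensen's inequality,
$$
\Tl\ge\int_Pm'(\E\phi_t)\,dt\ge m'(\alpha),
$$
which suffices when $\Delta(\alpha)=0$. Otherwise Proposition \ref{prop:glue}, \eqref{eq:chord} and the identity $m'(\alpha)=\lambda(\alpha)$ give $\max(\Tl,\Tg)\ge m'(\alpha)+c\Delta(\alpha)$. So either the Bohr set $B$ or the Bohr set $G$ has the required property.
\end{proof}

\section{Concluding remarks}\label{sec:concl}
\begin{proof}[Proof of Corollary \ref{cor:finite}]
Apply Theorem \ref{thm:main} with $\epsilon/2$. If $C'$ is large then $|B|\ge2/\epsilon$, so the identity contributes at most $\epsilon/2$ to the average. This proves the first claim. Passing to subsets and using the continuity of $m'+c\Delta$, we get $M_{\mc F}\ge m'+c\Delta$. The rest follows from Theorem \ref{thm:var} and Mandache's bound $M_{\mc F}\le m$ in \eqref{eq:known}.
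\end{proof}

Berger \cite[Corollary 1.3]{berger} also proved that each subset of $[N]^2$ of density $\alpha$ contains $(m'(\alpha)-o(1))N^2$ corners with a common nonzero difference. Near density one this is exactly sharp, so the grid and the cyclic group $\Z/N\Z$ have different optimal constants.

\begin{proposition}
For $\alpha_{n_0}\le\alpha<1$ there are sets $A\subseteq[N]^2$ of density $\alpha+o(1)$ with at most $(m'(\alpha)+o(1))N^2$ corners of each difference $d\ne0$.
\end{proposition}
\begin{proof}
We use Mandache's random construction on two strips. Write $\alpha=\theta\alpha_n+(1-\theta)\alpha_{n+1}$ with $0\le\theta\le1$. Give each row, column and antidiagonal a uniformly random color from $[n]$, and independently one from $[n+1]$. Put $(x,y)$ in $A$ if its three lines have distinct colors, using the first coloring when $y\le\theta N$ and the second otherwise. A corner inside the first strip lies in $A$ with probability $t_n$, and a corner inside the second with probability $t_{n+1}$. For $|d|=sN$ with $0<s<1$, the expected number of corners divided by $N^2$ is thus at most $O(1/N)$ plus
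$$
(1-s)\big[1-s-(\theta-s)(1-t_n)-(1-\theta-s)(1-t_{n+1})\big]=(1-s)\big[m'(\alpha)-s(t_n+t_{n+1}-1)\big].
$$
This is at most $m'(\alpha)$, since $t_n\ge1/2$. There are $O(N)$ random colors, and each affects $|A|$ and each corner count by $O(N)$. McDiarmid's inequality and a union bound over $d$ finish the proof.
\end{proof}

Finally, we adapt the multilevel constructions of \cite{fp,fpz} to show that a lower bound on $\mu(B)$ that is uniform in $\alpha$ must be of tower type.

\begin{proposition}
There is $c'>0$ such that for each small $\epsilon$ there are a finite cyclic group $G$ and a set $A\subseteq G\times G$, of density $\alpha\ge\epsilon^{1/5}$, with the following property. Every $B\subseteq G$ on which $\Lambda_A$ averages at least $m'(\alpha)-\epsilon$ has $\mu(B)\le1/\tow(c'\sqrt{\log(1/\epsilon)})$.
\end{proposition}
\begin{proof}
Let $n=\lceil1/\epsilon\rceil$ and $s=\lceil c'\sqrt{\log(1/\epsilon)}\rceil$. Choose primes $N_1\in[n^3,2n^3]$ and $N_a\in[e^{N_{a-1}^{1/4}},2e^{N_{a-1}^{1/4}}]$ for $2\le a\le s$. Then $N_s\ge\tow(s)$, and $G=\prod_a\Z/N_a\Z$ is cyclic. Behrend's construction \cite{behrend} gives sets $\Sigma_1\subseteq\Z/N_1\Z$ and $\Sigma\subseteq\{0,\dots,n-1\}$ of density $e^{-O(\sqrt{\log n})}$ with no nontrivial three-term progressions. Let $I\subseteq\R/\Z$ be the union of the intervals $[\frac v{4n},\frac v{4n}+\frac1{8n})$ for $v\in\Sigma$. Every three-term progression in $I$ lies in a single one of these intervals.

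For $a\ge2$, choose a uniformly random map $c_a:\Z/N_{a-1}\Z\to(\Z/N_a\Z)^\times$. For fixed $v$ and fixed $r\ne0$ in $\Z/N_a\Z$, the event $\dist{c_a(v)r/N_a}<1/8n$ has probability at most $1/2n$. By Hoeffding's inequality and the bound $N_a\exp(-N_{a-1}/2n^2)<1$, we can fix $c_a$ so that for each $r\ne0$ the event holds for at most a $1/n$ fraction of $v$. Put
$$
X=\{u\in G:u_1\in\Sigma_1,\ c_a(u_{a-1})u_a/N_a\in I\text{ for }2\le a\le s\},\qquad A=\{(x,y):x-y\in X\}.
$$
Then $\alpha\ge e^{-O(s\sqrt{\log n})}\ge\epsilon^{1/5}$ if $c'$ is small, and $\Lambda_A(r)$ is the probability that $u-r,u,u+r\in X$. Let $r_a$ be the first nonzero coordinate of $r\ne0$. If $a=1$ then $\Lambda_A(r)=0$. Otherwise the three points share the coordinate $u_{a-1}$, which must satisfy $\dist{c_a(u_{a-1})r_a/N_a}<1/8n$. So $\Lambda_A(r)\le\epsilon$ for all $r\neq0$. As $m'(\alpha)-\epsilon\ge\alpha^4-\epsilon\ge2\epsilon$, any $B$ as in the statement has $|B|\le1/\epsilon$. Hence $\mu(B)\le1/N_s$.
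\end{proof}

We do not know whether $M_{\mc F}=m$, even near density one. Nor do we know where the correct tower height lies between $\sqrt{\log(1/\epsilon)}$ and $\epsilon^{-2}$.

\end{document}
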